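\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand\OO{\mathcal{O}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{An effective form of Ueno's conjecture K}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Albanese map of a smooth complex projective variety of Kodaira dimension $0$ becomes birationally a product after an \'etale base change of degree at most $2^{(6d)^{8d}}$, where $d$ is the dimension of the fiber. Degrees larger than $2^{2^d}$ are sometimes needed.
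\end{abstract}
\maketitle

\section{Introduction}
Consider the Albanese map $a:X\to A$ of a smooth complex projective variety of Kodaira dimension zero, and write $F$ for a general fiber. Ueno \cite{Ueno75} predicted the following structure.

\begin{conjecture}[Conjecture K]
1) The map $a$ is onto and its fibers are connected,

2) $F$ has Kodaira dimension zero, and

3) for some finite \'etale cover $B\to A$, the varieties $X\times_AB$ and $F\times B$ are birational over $B$.
\end{conjecture}

Part 1) is due to Kawamata \cite{Kawamata81}. Chen and Hacon proved that $\kappa(F)\le \dim A$ in \cite{CH09}, and obtained 2) in \cite{CH11}; see also \cite{CaoP17}. Part 3) follows from the next two theorems, the second of which has appeared in recent preprints.

\begin{theorem}[{\cite[Theorem 8.3]{Kawamata85}}]\label{TK}
If $Y$ is projective with canonical singularities and $K_Y\sim_\Q0$, then its Albanese map is a fiber bundle with connected fibers, which is trivialized by a finite \'etale base change.
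\end{theorem}

\begin{theorem}[{\cite[Theorem 11.1]{OAI26a}, \cite[Theorem 1.1]{HJL26}}]\label{GMM}
A complex projective log canonical pair with rational boundary and pseudo-effective log canonical divisor has a good minimal model.
\end{theorem}

These theorems do not say how large the cover in 3) must be. The Galois group of a suitable cover acts faithfully on a minimal model of $F$. The uniform index theorems of \cite{OAI26b} and \cite[Corollary 1.5]{HLS26} bound the order of the character by which it acts on a pluricanonical form. They give no explicit constant, and they do not bound the kernel of this character. Our result bounds the whole cover explicitly.

\begin{theorem}\label{mainthm}
Let $a:X\to A$ be the Albanese map of a smooth complex projective variety with $\kappa(X)=0$, and suppose that its general fiber $F$ has dimension $d\ge1$. Then there is an isogeny $B\to A$ with
$$\deg(B\to A)\le 2^{(6d)^{8d}}$$
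such that $X\times_AB$ is birational to $F\times B$ over $B$.

For each $d\ge 1$ there is such an $X$ for which every isogeny with this splitting property has degree greater than $2^{2^d}$.
\end{theorem}

The bound is independent of $\dim A$. If $N(d)$ is the best possible bound, then $\log\log N(d)=d^{1+o(1)}$. We do not decide whether $\log\log N(d)=O(d)$.

Here is an outline of the argument. The essential case is that of a finite abelian group $G$ acting on a Calabi--Yau variety $Y$ with $q(Y)=0$. We measure a big divisor by its Seshadri constant and by its width, the largest multiplicity it can have at a very general point. When these are far apart there is a fibration with narrow fibers, and most of the width comes from the base (\S2). By removing this contribution, we find a divisor on $(Y\times Y)/(G\times S_2)$ for which the two measures are comparable. As $q(Y)=0$, it has the form $L\boxtimes L$. An estimate for jets along the diagonal then bounds $|G|$ (\S4). The constants depend on a lower bound for the width of big log canonical divisors. That such a bound exists is known from \cite{HMX14}. We obtain an explicit one in \S3, by applying the same diagonal estimate to $\mathbb G_m$ in place of $G$.

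The idea of comparing jets at a general point of a diagonal quotient with the vanishing of a determinant along the diagonal comes from OpenAI's work on nonvanishing and on the index conjecture; see \cite{OAI26a} and the account in \cite[\S1]{HLS26}. The construction of fibrations from small Seshadri constants goes back to \cite{EKL95} and \cite{HK03}, and widths are studied in \cite{AI20}. For Calabi--Yau varieties, such fibrations and determinants over the function field of their base are used in \cite[Lemma 3.2 and \S2.3]{HLS26}. Theorem \ref{GMM} is the only unpublished result on which our proof depends.

\subsection{Notation and conventions.}
Varieties are projective over $\C$ and boundaries are rational. Coefficients are {\it standard} if they lie in $\{1-1/m: m\ge1\}\cup\{1\}$. A {\it Calabi--Yau variety} has canonical singularities and $K\sim_\Q0$. We put $D\boxtimes D'=p_1^*D+p_2^*D'$. We write $D\preceq D'$ if $D'-D$ is pseudo-effective, and reserve $\le$ for the comparison of coefficients. On a klt variety, numerical statements about Weil divisors are read on a small $\Q$-factorialization \cite{BCHM}, and differentials are taken on the smooth locus. In asymptotic statements $m$ is large and divisible.

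A {\it polarization} of $X$ is a nef and big $\Q$-divisor $P$ on a resolution of $X$, identified with its pull-backs to higher models. A subscript $X$ denotes push-forward to $X$. If $P$ is nef and $P_X\preceq M$, then $P\preceq M$ on the resolution, by the negativity lemma. A {\it fibration} is a dominant rational map $f:X\dashrightarrow T$ with irreducible general fibers. We take $T$ smooth, and we take fibers on a resolution where $f$ is a morphism.

Let $n=\dim X$, and let $\beta$ be the blow-up of a very general point $x$, with exceptional divisor $E$. The {\it width} of a pseudo-effective class $D$ and the Seshadri constant of a polarization $P$ are
$$w(D)=\sup\{t:\beta^*D\succeq tE\},\qquad \eps(P)=\sup\{t:\beta^*P-tE\text{ is nef}\}.$$
Both are homogeneous, superadditive and monotone for $\preceq$. If $D$ is a big $\Q$-divisor, then $w(D)$ is the supremum of $\mult_xD'$ over $0\le D'\sim_\Q D$, and $\vol(D)\le w(D)^n$. An $e$-dimensional subvariety $W\ni x$ has $P^e\cdot W\ge\eps(P)^e$. If $\rho<\eps(P)$, then $|mP|$ separates $\lfloor m\rho\rfloor$-jets at $x$; see \cite[\S5.1]{Lazarsfeld04}.

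If $f$ has very general fiber $\Phi$, we put $w_f(P)=w(P|_\Phi)$, which is $0$ if $\Phi$ is a point. For $1\le d\le n$, let
$$\lambda_d(P)=\inf\{w_f(P):\ f\text{ has fibers of dimension}\ge d\}.$$
Thus $\lambda_n=w$. Let $H$ be a polarization of $T$, and let $g$ be a fibration of $X$ whose general fiber is not contracted by $f$. Separation of jets on $T$ gives
\begin{equation}\label{trans}
f^*H\preceq P\quad\Longrightarrow\quad w_g(P)\ge\eps(H).
\end{equation}

For a big real class $M$ on $X$, put $w_f(M)=\sup\{w_f(P):P_X\preceq M\}$. This agrees with the previous definition for nef $\Q$-divisors. It is finite, homogeneous and monotone, hence continuous on the big cone. Suppose that $M-M'$ is big, and that a member of $|mM'|$ restricts to a divisor on $\Phi$ with multiplicity $mt$ at a very general point. Then $w_f(M)\ge t$: add a small ample divisor to $1/m$ times the moving part of $|mM'|$. In particular $w_f(M)=w(M)$ when $f$ is constant.

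\subsection{Positivity theorems}
We will use three known results.

(P1) {\it If $X$ is klt, $(X,\Delta)$ is lc and $K_X+\Delta\succeq0$, then $c_1(\mathcal G)\preceq K_X+\Delta$ for every subsheaf $\mathcal G\subset\Omega_X$.} Indeed, on a log resolution, quotients of the orbifold cotangent bundle have nonnegative degree on movable classes \cite[Theorem 1.3]{CP19}, and this bundle contains the ordinary one.

(P2) {\it Let $\mathcal F$ be torsion free and $M\succeq0$. If $c_1(\mathcal G)\preceq M$ for all $\mathcal G\subset\mathcal F$, then $c_1(\mathcal G)\preceq j\rk(\mathcal G)M$ for all $\mathcal G\subset(\mathcal F^{\otimes j})^{**}$.} This is the additivity under tensor products of maximal slopes for movable classes \cite[Theorem 4.2]{GKP16}.

(P3) {\it If $H$ is nef and big on a smooth $T$ with $0<\dim T\le n$, then $-K_T\preceq \frac{2n}{\eps(H)}H$.} Otherwise \cite{BDPP} gives a covering family of curves $\Gamma$ with $-K_T\cdot \Gamma>\frac{2n}{\eps(H)}H\cdot \Gamma$. Then \cite{MM86} gives a rational curve of $H$-degree less than $\eps(H)$ through a very general point, which is absurd.

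\begin{lemma}\label{wp}
Let $X$ be klt, $\Delta$ a boundary, and $f:X\dashrightarrow T$ a fibration with $0<\dim T<\dim X$. On a log resolution $X'$ where $f$ is a morphism, let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. If $K_\Phi+\Delta'|_\Phi$ and $M-(K_X+\Delta)+(f^*K_T)_X$ are big, then
$w_f(M)\ge w(K_\Phi+\Delta'|_\Phi)$.
\end{lemma}
\begin{proof}
We may pass to higher models of $T$ and $X'$. By flattening, we may therefore assume that each divisor of $X'$ whose image in $T$ has codimension $\ge2$ is exceptional over $X$. The sheaf $f_*\OO(m(K_{X'/T}+\Delta'))$ is weakly positive \cite[Theorem 1.1]{Fujino17}. Let $H$ be ample on $T$ and let $\sigma\in H^0(m(K_\Phi+\Delta'|_\Phi))$. For each $i>0$ there is then a $j>0$ such that $\sigma^{ij}$ extends to a section of $ijm(K_{X'/T}+\Delta')+jf^*H$ over the complement of a subset of codimension $2$ in $T$. It gives a section of a multiple of $M'=(K_{X'/T}+\Delta'+\frac1{im}f^*H)_X$. Since $M-M'$ is big for $i\gg0$, the assertion follows.
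\end{proof}

\section{Fibrations with narrow fibers}
The first lemma is a version for widths of the theorem of Hwang and Keum \cite{HK03}.

\begin{lemma}\label{small}
Every polarization $P$ of a variety $X$ of dimension $n\ge1$ satisfies $\eps(P)\ge2^{-n}\lambda_1(P)$.
\end{lemma}
\begin{proof}
Let $s>\eps(P)$. We may assume that $X$ is smooth, that $P$ is a divisor on $X$, and that both are defined over a countable field $k\subset\C$. We show by induction on $n$ that there is a fibration $f$ over $k$ with positive dimensional fibers and $w_f(P)\le2^ns$. If $w(P)\le2^ns$ the constant map will do, so assume that $w(P)>2^ns$.

Call a point generic if it is generic over $k$. All such points are conjugate under $\Aut(\C/k)$. For generic $x$, let $B_t(x)$ be the intersection of the supports of all $0\le D\sim_\Q P$ with $\mult_xD>t$. It is defined over $k(x)$. We claim that
\begin{equation}\label{triangle}
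B_t(y)\subset B_{2t}(x)\quad\text{for every generic point $y$ of $X$ in }B_t(x).
\end{equation}
We differentiate as in \cite{EKL95}. Let $\sigma\in H^0(mP)$ have multiplicity $l$ at $x$. Extend it to a local holomorphic family $\sigma_{x'}$ with $\mult_{x'}\sigma_{x'}\ge l$. Its derivatives in $x'$ of order $<l-mt$ have multiplicity $>mt$ at $x'$. As functions of $(x',y')$, they therefore vanish at the nearby conjugates of $(x,y)$, and so on the $k$-closure of $(x,y)$. As $y$ is generic, this closure contains a holomorphic graph $x'=\phi(y')$ through $(x,y)$. Expanding in $x'-\phi(y')$, we get $\mult_y\sigma\ge l-mt$. This proves \eqref{triangle}.

A curve $\Gamma$ with $P\cdot\Gamma<s\mult_x\Gamma$ lies in $B_s(x)$, whereas $B_{2^ns}(x)\ne X$. Hence for some $t=2^is$ we have
$$0<\dim_xB_t(x)=\dim_xB_{2t}(x)=:e<n.$$
Let $W\ni x$ be an $e$-dimensional component of $B_t(x)$, and let $y\in W$ be generic over $\overline{k(x)}$. Then $y$ is generic in $X$, and $B_{2t}(x)$ coincides with $W$ near $y$. By \eqref{triangle} and $\dim_yB_t(y)=e$, so does $B_t(y)$. By conjugation, for each generic $x$ the set $B_t(x)$ has a unique component $W_x$ through $x$, and $W_y=W_x$ for $y$ as above.

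The Chow point of $W_x$ thus defines a fibration over $k$ with fibers $W_x$. Since $\Gamma\subset W_x$, we have $\eps(P|_{W_x})<s$. We conclude by applying the induction hypothesis to the generic fiber, over the function field of the base.
\end{proof}

We now show that when $\lambda_d$ is much smaller than $\lambda_{d+1}$, a large part of $P$ comes from the base of a fibration. Put $c_n=2^{n+5}n^2$.

\begin{proposition}\label{gap}
Let $X$ be klt of dimension $n$, let $(X,\Delta)$ be lc, and let $P$ be a polarization. Let $s>0$ and $R\ge c_ns$, and assume that $0\preceq K_X+\Delta\preceq P_X/s$. Let $f:X\dashrightarrow T$ be a fibration with fibers of dimension $d$, where $0\le d<n$, such that
$$w_f(P)\le s,\qquad\lambda_{d+1}(P)\ge R.$$
Then on some smooth model of $T$ there is a nef and big $\Q$-divisor $H$ with
$$(f^*H)_X\preceq P_X,\quad \eps(H)\ge \frac R{c_n},\quad w(H)\ge \frac{w(P)}{c_n},\quad -(f^*K_T)_X\preceq\frac{c_n}RP_X.$$
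\end{proposition}
\begin{proof}
We may assume that $X$ is $\Q$-factorial. On a resolution $X'$, choose an ample $\Q$-divisor $P'$ with $P\preceq P'\preceq2P$. Then $w_f(P')\le2s$. Choose $T$ so that it maps to the Hilbert scheme of $X'$, and let $f:X_1\to T$ be the resulting flat family, with $X_1\subset X'\times T$. Define
$$e=(P')^d\cdot\Phi,\qquad H_0=\tfrac1ef_*((P')^{d+1}).$$
By flatness $H_0$ is nef and commutes with base change. It is big because $P'$ is big on $X_1$.

We first show that for any fibration $g$ of $T$,
\begin{equation}\label{add}
w_{g\circ f}(P')\le 2s+w_g(H_0).
\end{equation}
After base change to a very general fiber of $g$, we may assume that $g$ is constant. Work on a resolution of $X_1$, and let $0\le D\sim_\Q P'$ have multiplicity $l$ at a very general point $x\in\Phi$. The normal bundle of $\Phi$ is trivial, so the leading term along $\Phi$ of an equation of $mD$ is a tuple of sections of $mP'|_\Phi$. A nonzero entry has multiplicity at most $2ms$ at $x$. Hence $\mult_\Phi D\ge l-2s$. The intersection $S$ of $d$ general members of $|mP'|$ is \'etale of degree $m^de$ over a neighborhood of $f(x)$. So the divisor $\frac1{m^de}f_*(D|_S)\equiv H_0$ has multiplicity at least $l-2s$ at $f(x)$. This proves \eqref{add}.

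By \eqref{add} and Lemma \ref{small},
\begin{equation}\label{H0}
\eps(H_0)\ge2^{-n}(R-2s)\ge 2^{-n-1}R,\qquad w(H_0)\ge w(P)-2s\ge \tfrac12w(P).
\end{equation}

Next we compare $h=(f^*H_0)_X$ with $P_X$. We work on a smooth open subset of $X$, with complement of codimension $\ge2$, over which $X_1\to X$ is an isomorphism. Let $\mathcal N\subset\Omega_X$ be the saturation of $f^*\Omega_T$, let $\mathcal F=\Omega_X/\mathcal N$, and put $M=K_X+\Delta-(f^*K_T)_X$. By (P1) we have $M\succeq0$, and $c_1(\mathcal G)\preceq M$ for every $\mathcal G\subset\mathcal F$.

Let $\mathcal E=f_*\OO_{X_1}(mP')$, a vector bundle of rank $r$. By asymptotic Riemann--Roch, $c_1(\mathcal E)/rm$ tends to $H_0/(d+1)$. Let $\mathcal K^j\subset f^*\mathcal E$ be the subsheaf of elements vanishing to order $\ge j$ in the direction of the fibers. In a local trivialization of $mP'$, these are the $\sum u_i\otimes\sigma_i$ such that $\sum u_i\,\xi_1\cdots\xi_l\sigma_i=0$ for all $l<j$ and all regular vector fields $\xi_1,\dots,\xi_l$ tangent to the fibers. Derivatives of order $j$ give injections
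$$\mathcal K^j/\mathcal K^{j+1}\hookrightarrow(\mathcal F^{\otimes j})^{**}\otimes\OO(mP'_X),$$
and $\mathcal K^j=0$ for $j>2ms$. By (P2), $c_1(f^*\mathcal E)\preceq rm(P'_X+2sM)$. Letting $m\to\infty$ and using (P3), we find
$$\frac hn\preceq 2P_X+2sM\preceq4P_X+\frac{4ns}{\eps(H_0)}h.$$
By \eqref{H0} the last coefficient is at most $1/2n$. Hence $h\preceq8nP_X$. Put $H=H_0/8n$. Then $\eps(H)\ge2nR/c_n$, and the remaining assertions follow from \eqref{H0} and (P3).
\end{proof}

\section{Jets along the diagonal}
Let $G$ be a finite abelian group or $\mathbb G_m$. Suppose that it acts faithfully on a klt variety $Y$ of dimension $\ell$, and let $P$ be a $G$-invariant ample $\Q$-divisor. Let $\pi:Y\to V$ be a morphism onto a variety of dimension $n\ge2$, whose general fibers are orbit closures contained in the smooth locus of $Y$. Let $\beta$ be the blow-up of a very general fiber, with exceptional divisor $E$. Finally let $(Y,\Delta)$ be an lc pair which is log smooth over a general point of $V$. For the diagonal action of $G$, put
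$$W_m=H^0(Y\times Y,mP\boxtimes mP)^G.$$

\begin{lemma}\label{diag}
Let $\rho$ be a positive integer such that $0\preceq K_Y+\Delta\preceq P/\rho$, and such that $\beta^*P\succeq tE$ implies $t\le\rho$. Define the following numbers:
\begin{itemize}
\item $N_m$ is the dimension of the space of $m\rho$-jets of elements of $W_m$ at a general point of $Y\times Y$;
\item $r_m$ is the dimension of the space of $(2n+6)m\rho$-jets of elements of $H^0(mP)$ at a general point of $Y$;
\item $h_m$ is the number of characters of $G$ which occur in $H^0(mP)$.
\end{itemize}
Then
$$N_mh_m\le(2+o(1))\,r_m\,\frac{((2n+9)m)^\ell P^\ell}{\ell!}.$$
\end{lemma}
\begin{proof}
Put $k=m\rho$ and $j=(2n+6)k$. Let $W^i\subset W_m$ consist of the sections vanishing to order $\ge i$ along the diagonal. We bound $\dim W_m/W^j$ from both sides.

{\it Upper bound.} Leading terms embed $W^i/W^{i+1}$ in the space of invariant sections of $S^i\Omega_Y(2mP)$. Let $\mathcal S_i(2mP)$ be the saturated subsheaf which they generate. At a general point $y$, the leading term of $\sigma$ is the term of degree $i$ of $\sigma(y,\cdot)\in H^0(mP)$. Thus $\sum_{i<j}\rk\mathcal S_i\le r_m$. Multiplying by one eigenvector of $H^0(mP)$ for each character, we get
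$$h_m\dim W^i/W^{i+1}\le h^0(\mathcal S_i(3mP)).$$

Fix $p$ large and divisible, independently of $m$. Take very general $z_1,\dots,z_\ell\in H^0(pP)$, and let $\Gamma$ be the curve $z_1=\dots=z_{\ell-1}=0$. Near $\Gamma$, the variety $Y$ is smooth and each $\mathcal S_i$ is a subbundle. By (P1) and the restriction theorem for semistable sheaves \cite{Flenner84}, $\mu_{\max}(S^i\Omega_Y|_\Gamma)\le (i/\rho)P\cdot\Gamma$.

Given a nonzero section of $\mathcal S_i(3mP)$, divide it by the largest possible power $z_1^{\nu_1}$, restrict to $z_1=0$, and continue, ending with division by $z_\ell^{\nu_\ell}$ on $\Gamma$. The result is a nonzero section of $\mathcal S_i((3m-p\sum\nu_l)P)|_\Gamma$. For $i<j$ this forces $p\sum\nu_l\le(2n+9)m$. The graded pieces of the lexicographic filtration by $\nu$ inject into the fibers over the $p^\ell P^\ell$ points $z_1=\dots=z_\ell=0$. Counting the possible $\nu$, we obtain
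$$h_m\dim W_m/W^j\le(1+o(1))\,r_m\,((2n+9)m)^\ell P^\ell/\ell!.$$

{\it Lower bound.} Write $N=N_m$. It remains to show that $\dim W_m/W^j>N/2$. Suppose not. As $G$ is commutative, $G\times G$ acts on $W_m$. Choose eigenvectors $\sigma_1,\dots,\sigma_N$ whose $k$-jets are generically independent. The wedge product of these jets is a nonzero section $\theta$ of $\bigwedge^NJ^k(mP\boxtimes mP)$, and it is an eigenvector for $G\times G$. The span of the $\sigma_i$ meets $W^j$ in dimension $\ge N/2$. Hence $\theta$ vanishes to order at least $u=N(j-k)/2$ along the diagonal, and therefore at all points $(gy,y)$.

Restrict $\theta$ to $Y\times\{y\}$, with $y$ very general. The restricted bundle has a filtration whose graded pieces embed in direct sums of bundles $\Omega_Y^{\otimes i}(NmP)$ with $i\le Nk$. The first nonzero graded component of $\theta$ gives a nonzero section of one of these, vanishing to order $\ge u$ along the orbit of $y$. Apply (P1) and (P2) on the blow-up of the closure of this orbit. We get
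$$uE-Nm\beta^*P\preceq Nk\big(\beta^*(K_Y+\Delta)+(n-1)E\big)\preceq Nm\beta^*P+nNkE.$$
Hence $u-nNk\le2Nm\rho=2Nk$. But $u=(n+\frac52)Nk$, a contradiction.
\end{proof}

Define integers $b_1=42$ and $b_n=b_{n-1}^{29n^4}$. By induction, $\log_2b_n\le(3n)^{4n}$.

\begin{theorem}\label{lgt}
Let $(V,\Delta)$ be an lc pair of dimension $n\ge1$ with standard coefficients and $K_V+\Delta$ big. Then there is a polarization $P\preceq K_V+\Delta$ with $\eps(P)\ge1/b_n$. In particular $w(K_V+\Delta)\ge1/b_n$.
\end{theorem}
\begin{proof}
For $n=1$ this is the classical bound $\deg(K_V+\Delta)\ge1/42$. Let $n\ge2$, assume the theorem in lower dimensions, and put $b=b_{n-1}$ and $C=b^{2n^2}$. Since $b\ge42$, we have
\begin{equation}\label{num}
3c_n\le b^n,\quad 4c_{2n+1}\le b^{2n+1},\quad 4n+12\le b^{n/2},\quad 2^{3n+1}\le b^n.
\end{equation}
Pass to a log resolution, adding the exceptional divisors to the boundary. Replace the coefficient $1$ by $1-1/i$ with $i\gg0$, and take the canonical model \cite{BCHM}. We may thus assume that $(V,\Delta)$ is klt and that $D=K_V+\Delta$ is ample. We must bound $\eps(D)$.

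\smallskip
{\it Step 1. Reduction to the width.}
Let $0<d<n$, and put $R=\min\{1,\lambda_{d+1}(D)\}$ and $s=R/(3bc_n)$. Suppose that a fibration $f$ with fibers of dimension $\ge d$ has $w_f(D)<s$. Then its fibers have dimension $d$, and Proposition \ref{gap} gives $-(f^*K_T)_V\preceq(c_n/R)D$. By Lemma \ref{wp} and induction,
$$1/b\le(1+2c_n/R)\,w_f(D)<3c_ns/R=1/b,$$
which is absurd. So $\lambda_d(D)\ge b^{-n-1}R$. By Lemma \ref{small},
$$\eps(D)\ge2^{-n}b^{1-n^2}\min\{1,w(D)\}\ge\tfrac4C\min\{1,w(D)\}.$$
It is therefore enough to prove that $w(D)\ge b^{-28n^4}$.

Suppose the contrary. Choose a rational $\delta$ with $w(D)\le\delta\le2w(D)$, and put $L=D/\delta$. Then
$$\delta<b^{-27n^4},\qquad w(L)\le1,\qquad\eps(L)\ge2/C.$$

\smallskip
{\it Step 2. Two varieties with an action of $G=\mathbb G_m$.}
For a prime divisor $E\subset V$, write its coefficient in $\Delta$ as $1-1/m_E$. Let $\pi:Y\to V$ be the compactification of $\operatorname{Spec}_V\bigoplus_{j\in\mathbb Z}\OO_V(\lfloor jD\rfloor)\tau^j$ by a zero section $Y_0$ and a section at infinity $Y_\infty$. For $r$ divisible, $Y$ is a cyclic cover of $\mathbb P(\OO_V\oplus\OO_V(rD))$, ramified to order $r$ along the two sections and to order $m_E$ over $E$. Hence $Y$ is klt, $(Y,Y_0+Y_\infty)$ is lc, $\pi^*E$ is $m_E$ times a prime divisor, and
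$$\operatorname{div}\tau=Y_0-Y_\infty+\pi^*D,\qquad K_Y+Y_0+Y_\infty\sim_\Q\pi^*D.$$
The same construction on $V\times V$, with $D\boxtimes(-D)$ in place of $D$, gives a model $Z$ of $(Y\times Y)/G$. Let $p_1,p_2:Z\to V$ be the projections. Then $K_Z+Z_0+Z_\infty\sim_\Q p_1^*D+p_2^*D$. Put
$$P=\pi^*L+\tfrac1{2\delta}(Y_0+Y_\infty),\qquad Q=p_1^*L+p_2^*L+\tfrac1{2\delta}(Z_0+Z_\infty).$$
Restricting to the two sections, we see that $P$ and $Q$ are ample and that $2Q-p_1^*L$ is nef. Over a small open set $U\subset V$ we have $p_i^{-1}(U)\cong Y\times U$, and $Q$ restricts to $P$ on the fibers. Moreover
$$H^0(mP)=\bigoplus_{|j|\le m/2\delta}H^0(\lfloor(m+j\delta)L\rfloor)\tau^j,\qquad H^0(mQ)=W_m.$$
Since $C^{-n}\le L^n\le1$, it follows that
\begin{equation}\label{vols}
h_m\ge m/\delta,\qquad P^{n+1}\le(n+1)2^n/\delta,\qquad Q^{2n+1}\ge C^{-2n}/\delta.
\end{equation}
Every nonzero invariant subspace of $H^0(mP)$ contains an eigenvector, and $m+j\delta\le3m/2$. This has two consequences.

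(i) On the blow-up of a very general fiber of $\pi$, if $\beta^*P$ minus $t$ times the exceptional divisor is pseudo-effective, then $t\le3/2$.

(ii) If $M$ is an effective $\Q$-divisor on $V$ and $\pi^*M\preceq P$, then $2L-M$ is $\Q$-linearly equivalent to an effective divisor. (Use that $\frac43P-\pi^*M$ is big.)

\smallskip
{\it Step 3. A fibration of $Z$.}
Put $s_i=b^{6n^3+(2n+1)i}$. By \eqref{vols} we have $w(Q)>b^{10n^3}\ge s_{2n+1}$. For $0\le i\le 2n+1$, let $d_i$ be the largest fiber dimension of a fibration $f$ of $Z$ with $w_f(Q)\le s_i$. These numbers are nondecreasing and lie between $0$ and $2n$. So $d_i=d_{i+1}=:d$ for some $i$. Put $s=s_i$, and note that $s\ge C^{3n}$ and $2s\delta\le1$.

Let $f:Z\dashrightarrow T$ have fibers of dimension $d$ and $w_f(Q)\le s$. Put $k=\dim T=2n+1-d$. Proposition \ref{gap}, with $R=4c_{2n+1}s\le s_{i+1}$, gives $H$ such that
\begin{equation}\label{HZ}
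f^*H\preceq Q,\qquad\eps(H)\ge4s,\qquad-(f^*K_T)_Z\preceq \tfrac1{4s}Q.
\end{equation}
For $g\in G$ we have $w_{f\circ g}(Q)\le s$. By \eqref{trans}, $G$ permutes the fibers of $f$.

\begin{claim}\label{dom}
A general fiber of $p_1$ dominates $T$.
\end{claim}
\begin{proof}
We use Lemma \ref{diag} with $\rho=2s$; its hypotheses hold by (i) and $2s\delta\le1$. Put $v=Q^d\cdot\Phi$, and let $z\in\Phi$ be very general.

Choose sections of $\frac m2Q$ whose restrictions to $\Phi$ form a basis of the restricted system. Their $ms/2$-jets on $\Phi$ at $z$ are independent, because $w_f(Q)\le s$. Choose also sections of $\frac m3H$ giving a basis of the $ms$-jets at $f(z)$. The products of the two families have independent $2ms$-jets at $z$, as one sees from the terms of lowest degree in the coordinates of $T$. Since $\frac12Q-\frac13f^*H$ is big, we get
$$N_m\ge(1-o(1))\frac{(m/2)^dv}{d!}\cdot\frac{(ms)^k}{k!}.$$

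Let $k'$ be the dimension of the image in $T$ of a general fiber $Y$ of $p_1$. A general fiber $\Psi$ of $Y\dashrightarrow T$ has dimension $d'=n+1-k'$, and it is also a general fiber of $\Phi\to p_1(\Phi)$. With $e=d-d'\le n$, we have
$$(2/C)^e\,(Q^{d'}\cdot\Psi)\le Q^{d'}\cdot(p_1^*L)^e\cdot\Phi\le2^ev.$$
So $P^{d'}\cdot\Psi\le C^nv$. On a resolution of $Y$ the normal bundle of $\Psi$ is trivial. Filtering by the order of vanishing along $\Psi$ gives
$$r_m\le(1+o(1))\,C^nv\,m^{d'}((4n+12)ms)^{k'}.$$
Now Lemma \ref{diag}, \eqref{vols} and \eqref{num} yield
$$s^{k-k'}\le2^{3n+1}(4n+12)^{4n+3}C^n\le C^{2n}<s.$$
Hence $k'=k$.
\end{proof}

The Euler field $\xi$ of the action of $G$ is not tangent to the fibers of $f$. Otherwise the dominant map $Y\dashrightarrow T$ of Claim \ref{dom} would factor through $\pi$. Pulling back divisors of high multiplicity from $T$ and using \eqref{HZ}, we would contradict (i).

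\smallskip
{\it Step 4. A connection on $D$ with few poles.}
Let $\mathcal N\subset\Omega_Z$ be the saturation of $f^*\Omega_T$. It is $G$-invariant, and $-c_1(\mathcal N)\preceq \frac1{4s}Q$. On $p_2^{-1}(U)=Y\times U$, consider $\xi$ together with a frame $\partial_1,\dots,\partial_n$ of vector fields on $U$. These fields are regular and invariant, and they generically span the tangent spaces to the fibers of $p_1$.

By Step 3 we can choose $k$ of them, the first being $\xi$, so that the contraction $u:\mathcal N\to\OO^{\oplus k}$ is generically an isomorphism. Restrict to $Y=Y\times\{x\}$, with $x$ very general. The zero divisor $\Theta$ of $\det u$ is integral and invariant, and $\Theta\preceq \frac1{4s}P$. Apart from multiples of $Y_0$ and $Y_\infty$, it equals $\pi^*\Theta_V$ for some $\Theta_V\ge0$. Each component $E$ of $\Theta_V$ has coefficient at least $1/m_E$. By (ii), $\frac1{2s}L-\Theta_V$ is $\Q$-linearly equivalent to an effective divisor.

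The image $\eta$ of $u^{-1}(1,0,\dots,0)$ in $\Omega_Y$ is an invariant $1$-form, regular off $\Theta$, with $\eta(\xi)=1$. Hence $d\tau/\tau-\eta=\pi^*\alpha$ for a rational $1$-form $\alpha$ on $V$. Let $E$ be a prime divisor not contained in $\Theta_V$, with local equation $z$ and coefficient $d_E$ in $D$. Then $\pi^*(\alpha-d_E\,dz/z)$ is regular at the generic point of $\pi^{-1}(E)$, so $\alpha-d_E\,dz/z$ is regular along $E$. Thus on $V_{\rm reg}\setminus\Theta_V$ the form $\alpha$ is logarithmic with residue divisor $D$. As $D$ is ample, the residue theorem shows that
\begin{equation}\label{nocurve}
\text{no complete curve in $V_{\rm reg}\setminus\Theta_V$ passes through a general point.}
\end{equation}

\smallskip
{\it Step 5. Adjunction.}
Let $\Delta^+$ be obtained from $\Delta$ by raising the coefficient of each component of $\Theta_V$ to $1$. Then $\Delta^+\le\Delta+\Theta_V$. On a log resolution $V'$, let $\Delta'$ be the strict transform of $\Delta^+$ plus the reduced exceptional divisor. The divisor $D'=K_{V'}+\Delta'$ is big, and
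\begin{equation}\label{tiny}
w(D')\le\delta+\tfrac1{2s}\le\tfrac1s.
\end{equation}
By Theorem \ref{GMM} it has a canonical model $V^+$. We may assume that $V'\to V^+$ is a morphism. Write $D'=P'+N'$, where $P'$ is pulled back from $V^+$ and $N'\ge0$ is exceptional. We may assume that $\Delta'+N'$ has simple normal crossing support.

Some component $E$ of $\lfloor\Delta'\rfloor$ is not contracted on $V^+$, since otherwise a general complete intersection curve in $V^+$ would contradict \eqref{nocurve}. By adjunction \cite[\S\S3.3 and 4.1]{Kollar13}, $P'|_E$ is the pull-back of the ample log canonical divisor of an lc pair with standard coefficients. By induction, $\eps(P'|_E)\ge1/b$.

Put $j=2nb$. Kawamata--Viehweg vanishing on the blow-up of two very general points of $E$ shows that $|K_E+\lceil jP'|_E\rceil|$ separates them. Since $H^1(K_{V'}+\lceil jP'\rceil)=0$, these sections lift to $K_{V'}+E+\lceil jP'\rceil$. The coefficients of $\Delta'$ are standard, so
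$$K_{V'}+E+\lceil jP'\rceil\le(j+1)K_{V'}+E+\lceil j\Delta'\rceil\le(j+1)D'.$$
Thus $(j+1)D'$ has two independent sections, and $w(D')\ge1/(2nb+1)$. This contradicts \eqref{tiny}, because $s\ge b^{6n^3}$.
\end{proof}

\section{Proof of the main theorem}
We start by constructing polarizations whose Seshadri constant is comparable to their width.

\begin{proposition}\label{round}
Let $X$ be a $\Q$-factorial klt variety of dimension $n\ge2$ with $K_X\sim_\Q0$. Then $X$ has a polarization $P$ such that $w(P_X)\le1$ and $\eps(P)>b_{n-1}^{-3n^2}$.
\end{proposition}
\begin{proof}
Put $b=b_{n-1}$ and $\delta_d=\frac12(64bc_n^2)^{d-n}$. By descending induction on $d$, we find $P$ with $w(P_X)\le1$ and $\lambda_d(P)\ge\delta_d$. The case $d=1$ proves the proposition, by Lemma \ref{small} and the inequality $64bc_n^2\le b^{2n+2}$. For $d=n$, rescale an ample divisor on $X$.

Suppose that $P$ works for $d+1$, where $d\ge1$. Put $L=P_X$, $R=\delta_{d+1}$ and $s=R/(4bc_n)$. If $\lambda_d(P)\ge s$, then $P$ works for $d$. Otherwise there is a fibration $f:X\dashrightarrow T$ with fibers of dimension $d$ and $w_f(P)<s$. Let $H$ be given by Proposition \ref{gap}.

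The function $w$ is concave and homogeneous, so it has a supporting linear form at the big class $L$. Adding a small multiple of the degree with respect to an ample divisor, we get a linear form $\gamma$ on $N^1(X)_{\mathbb R}$ with $\gamma(L)\le2$, such that $\gamma\ge w$ and $\gamma>0$ on nonzero pseudo-effective classes.

Let $\mathcal V\subset N^1(X)_{\mathbb R}$ be spanned by the prime divisors which do not dominate $T$. By compactness, $\gamma$ attains its minimum among the pseudo-effective classes in $L+\mathcal V$, say at $L_*$. For $t\ge0$ put $L_t=L+tL_*$.

\begin{claim}\label{bdd}
If $w_f(L_t)\le s$, then $w(L_t)\le4c_n$.
\end{claim}
\begin{proof}
Let $P'$ be a polarization with $P'_X\preceq L_t$, and put $Q=\frac12(P+P')$. Then $Q_X\preceq L_t$, $w_f(Q)\le s$ and $\lambda_{d+1}(Q)\ge R/2\ge c_ns$. Proposition \ref{gap} gives $H'$ such that $h=(f^*H')_X\preceq L_t$ and
$$w(P')\le2w(Q)\le2c_nw(H')\le2c_nw(h)\le2c_n\gamma(h).$$
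As $h\in\mathcal V$, the pseudo-effective class $(L_t-h)/(1+t)$ lies in $L+\mathcal V$. By the choice of $L_*$, we get $\gamma(h)\le\gamma(L)-\gamma(L_*)\le2$. Now take the supremum over $P'$.
\end{proof}

\begin{claim}\label{grow}
We have $w_f(L_t)\ge s$ for some $t$.
\end{claim}
\begin{proof}
Otherwise $w(L_t)$ is bounded, by Claim \ref{bdd}. Let $\mu$ be a resolution of $X$. Any fixed ample divisor $M$ on it is $\preceq$ a multiple of $\mu^*L$, so $h^0(\lfloor m\mu^*L_*\rfloor+M)$ is bounded in $m$. This says that $\kappa_\sigma(\mu^*L_*)=0$. Such a divisor is numerically equivalent to its negative part \cite[V.1.12]{Nakayama04}. Hence $L_*\equiv N$ for an effective $\mathbb R$-divisor $N$.

We apply Lemma \ref{wp} with $\Delta=N_{\rm red}$. As $X$ is klt, $K_{X'}+\Delta'$ is $\Q$-linearly equivalent to an effective divisor with support $\Delta'$. As $L-L_*\in\mathcal V$, the big class $L|_\Phi$ is represented by a divisor supported on $\Delta'|_\Phi$. So $K_\Phi+\Delta'|_\Phi$ is big. Moreover
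$$\tfrac{2c_n}RL_t-\Delta+(f^*K_T)_X\succeq\tfrac{c_n}RL+\tfrac{2c_nt}RN-\Delta$$
is big for $t\gg0$. By Lemma \ref{wp} and Theorem \ref{lgt}, $w_f(L_t)\ge R/(2bc_n)>s$, a contradiction.
\end{proof}

Let $t\ge0$ be the least number with $w_f(L_t)\ge s$. Either $t=0$, or $w_f(L_t)=s$ by continuity. In both cases $w(L_t)\le4c_n$. Choose $P'$ with $P'_X\preceq L_t$ and $w_f(P')\ge s/2$, and put
$$P''=\tfrac1{8c_n}(P'+f^*H).$$
Then $P''_X\preceq \frac1{4c_n}L_t$, so $w(P''_X)\le1$. A fibration with fibers of dimension $\ge d$ either agrees with $f$, or has general fibers which are not contracted by $f$. By \eqref{trans} and $\eps(H)\ge s$, we get $\lambda_d(P'')\ge s/(16c_n)=\delta_d$.
\end{proof}

\begin{proposition}\label{regular}
Let a finite abelian group $G$ act faithfully on a Calabi--Yau variety $Y$ of dimension $n\ge2$ with $H^1(Y,\OO_Y)=0$. Then $|G|\le b_{2n-1}^{50n^3}$.
\end{proposition}
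\begin{proof}
The group $G\times S_2$ acts on $Y\times Y$, with $G$ acting diagonally and $S_2$ exchanging the factors. The action is free in codimension one. So a small $\Q$-factorialization $Z$ of the quotient is klt with $K_Z\sim_\Q0$. Put $b=b_{2n-1}$ and $\eps=b^{-12n^2}$. By Proposition \ref{round}, $Z$ has a polarization $Q$ with $w(Q_Z)\le1$ and $\eps(Q)>\eps$.

A resolution of $Y$ has irregularity zero, so $\operatorname{Cl}(Y\times Y)=\operatorname{Cl}(Y)^{\oplus2}$. Averaging over $G\times S_2$, we see that the pull-back of $Q_Z$ is $\Q$-linearly equivalent to $L\boxtimes L$, where $L$ is a big $G$-invariant Weil $\Q$-divisor on $Y$. We record three facts.

(a) We have $\binom{2n}n\vol(L)^2=2|G|\vol(Q_Z)\le2|G|$.

(b) The invariant sections of $mL\boxtimes mL$ separate $m\eps$-jets at a general point.

(c) A $G$-invariant divisor $0\le D\sim_\Q L$ has multiplicity at most $1$ at a very general point, because $D\boxtimes D$ descends to $Z$.

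By \cite{BCHM}, $L$ has an ample model. It is a birational contraction of $Y$, hence again Calabi--Yau, and $G$ acts on it. Passing to it does not change the spaces of sections. We may therefore assume that $L$ is ample and that (a)--(c) hold.

By (c), applied to divisors of eigenvectors, Lemma \ref{diag} holds for $Y\to Y/G$ with $P=L$, $\Delta=0$ and $\rho=1$. Here $h_m=|G|$, $N_m\ge\binom{m\eps+2n}{2n}$ and $r_m\le\binom{(2n+6)m+n}n$. In the limit,
$$|G|\,\eps^{2n}\le2\tbinom{2n}n(2n+9)^{2n}L^n.$$
Squaring and using (a), we get
\[|G|\le8\tbinom{2n}n(2n+9)^{4n}b^{48n^3}\le b^{50n^3}.\qedhere\]
\end{proof}

The next lemma is a well known reformulation of Theorem \ref{TK}.

\begin{lemma}\label{str}
Let $Y$ be a Calabi--Yau variety with Albanese map $Y\to A$, and let $Y_1$ be the fiber over $0$. Then $B=\Aut^0(Y)$ is an abelian variety, the natural map $B\to A$ is an isogeny, and $Y\times_AB\cong Y_1\times B$ over $B$. Its kernel $K$ acts faithfully on the Calabi--Yau variety $Y_1$, and $H^1(Y_1,\OO_{Y_1})^K=0$.
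\end{lemma}
\begin{proof}
As $Y$ is not uniruled, $B$ is an abelian variety, and so $K$ is finite by the Nishi--Matsumura theorem \cite{Matsumura63}. Vector fields on $A$ lift to the product cover of Theorem \ref{TK}, and by averaging they lift to $Y$. Hence $B\to A$ is onto. The action map identifies $Y_1\times B$ with $Y\times_AB$, so that $Y=(Y_1\times B)/K$. As $B$ is commutative and $B\cdot Y_1=Y$, the action of $K$ on $Y_1$ is faithful. The last assertion follows from the K\"unneth formula and $q(Y)=\dim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $N_0=b_{2d-1}^{50d^3}$. Suppose that a finite abelian group $G$ acts faithfully on a Calabi--Yau variety $Y$ of dimension $n\le d$, and that $H^1(Y,\OO_Y)^G=0$. We show by induction on $n$ that
\begin{equation}\label{final}
|G|\le3^{12d^3n}N_0.
\end{equation}
If $q(Y)=0$, then either $Y$ is a point or Proposition \ref{regular} applies.

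Otherwise, use the notation of Lemma \ref{str}, and let $G_0\subset G$ be the centralizer of $B$. By Minkowski's lemma $G/G_0$ embeds in $GL(H_1(B,\mathbb Z/3))$, so $r=|G/G_0|\le3^{4d^2}$. This group has no invariants in the Lie algebra of $B$. Hence the sum of its elements is the zero endomorphism of $B$. It follows that $G\cap B$ is killed by $r$, and so $|G\cap B|\le r^{2d}\le3^{8d^3}$.

The commutative group $G_0B$ acts on the Albanese variety of $Y$ by translations. Let $G_1$ be the kernel of this action. It is finite, it contains $K$, and it maps onto $G_0B/B$. It acts faithfully on $Y_1$, since it commutes with $B$. Thus the induction hypothesis applies to $G_1$ and $Y_1$. Now \eqref{final} follows from
$$|G|\le r\,|G\cap B|\,|G_1|\le3^{12d^3}|G_1|.$$

By Theorem \ref{GMM}, $X$ is birational to a Calabi--Yau variety, which has the same Albanese variety $A$. Apply Lemma \ref{str} to it, and apply \eqref{final} to the action of $K$ on the fiber. We obtain an isogeny $B\to A$ which splits $X$ birationally and satisfies
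$$\log_2\deg(B\to A)\le20d^4+50d^3(6d)^{8d-4}\le(6d)^{8d}.$$
The lower bound is given by the following example.
\end{proof}

\begin{example}
We use Sylvester's sequence, as in the constructions of varieties of large index in \cite{ETW22}. Put $m_0=2$, $m_i=m_0\cdots m_{i-1}+1$ for $1\le i\le d$, and $m=m_{d+1}=m_0\cdots m_d$. Then $\sum_{i=0}^{d+1}1/m_i=1$ and $m>2^{2^d}$.

For general hyperplanes $H_0,\dots,H_{d+1}$, the pair $(\mathbb P^d,\sum(1-1/m_i)H_i)$ is klt, and its log canonical divisor is $\Q$-linearly trivial of index $m$. Its index one cover $Y$ has canonical singularities and $K_Y\sim0$, and the Galois group $\mu_m$ acts faithfully on $H^0(K_Y)$.

Embed $\mu_m$ in an elliptic curve $E$, and let $X$ be a resolution of $(Y\times E)/\mu_m$. The action is free, so $\kappa(X)=0$. Since $Y/\mu_m=\mathbb P^d$, the Albanese variety of $X$ is $A=E/\mu_m$. The line bundle $a_*\omega_X$ has order exactly $m$. If an isogeny $B\to A$ splits $X$ birationally, then $p_g(X\times_AB)=1$. So $a_*\omega_X$ lies in the kernel of the dual isogeny, and $m$ divides $\deg(B\to A)$.
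\end{example}

\end{document}
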